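\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}
\renewcommand{\Im}{\mathop\mathrm{Im}\nolimits}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[]{Asymptotic behavior and real zeros of the multiple zeta functions with identical arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsumoto, Matsusaka, and Tanackov conjectured that the multiple zeta function $\zeta(s,\dots,s)$ of depth~$r$ has exactly $\lfloor r/k\rfloor$ zeros between its consecutive poles $1/k$ and $1/(k-1)$. We prove that there are at least this many zeros for all $r\geq k\geq2$, and we separate them by explicit rational numbers. We then prove the conjecture, together with the simplicity of the zeros, for all $k$ as soon as $r$ exceeds an absolute constant. The proofs rest on an integral representation whose sign can be read off at the separating points.
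\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta functions with identical arguments,
\[
 \zeta_{r}(s)=\sum_{1\leq n_{1}<\dots<n_{r}}(n_{1}\cdots n_{r})^{-s},\qquad \Re s>1,
\]
with $\zeta_{0}=1$, have the generating function
\begin{equation}
 G(y):=\sum_{r=0}^{\infty}(-1)^{r}\zeta_{r}(s)y^{r}=\prod_{n=1}^{\infty}\left(1-\frac{y}{n^{s}}\right)=\exp\bigg(-\sum_{j=1}^{\infty}\frac{\zeta(js)}{j}y^{j}\bigg).
 \label{eq:gen}
\end{equation}
By the last expression, $\zeta_{r}$ is a polynomial in $\zeta(s),\dots,\zeta(rs)$. Hence it is meromorphic, its poles lie among the points $1/k$, $1\leq k\leq r$, and the order of the pole at $1/k$ is at most $\lfloor r/k\rfloor$.

The behavior of $\zeta_{r}$ on the real line was studied by Matsumoto and Tanackov~\cite{mt} and by Matsumoto, Matsusaka, and Tanackov~\cite{mmt}. They described $\zeta_{r}$ near the poles, counted its zeros in intervals of the negative half-line, and computed its zeros in $(0,1)$ for small~$r$. The computations led them to the following statement, see \cite[Conj.~5.6]{mt} and~\cite{mmt}.

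\begin{conj}
 For $2\leq k\leq r$, the function $\zeta_{r}$ has exactly $\lfloor r/k\rfloor$ zeros in the interval $\left(1/k,1/(k-1)\right)$.
\end{conj}

The signs of $\zeta_{r}$ next to the poles detect only the parity of the number of zeros. We know of no earlier proof of either the lower or the upper bound for general~$r$, even with $k$ fixed. Related questions for the Barnes zeta functions are treated in~\cite{sakurai}.

Our approach comes from \v{S}tampach's work~\cite{stampach} on the Bernoulli polynomials of the second kind. There, the polynomials are written as integrals over the unit interval and over a branch cut, and the integrands have a fixed sign at integers and at half-integers. The resulting sign alternation locates the zeros, and the degree shows that there are no others. We carry this scheme over to $\zeta_{r}$. Since $\zeta_{r}$ is transcendental, the role of the degree is taken by a winding number.

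First, we factorize $G$ in two ways (Lemmas~\ref{lem:H} and~\ref{lem:phi}) and derive an integral representation of $\zeta_{r}$ (Theorem~\ref{thm:repre}). It determines the sign of $\zeta_{r}$ at $\lfloor r/k\rfloor+1$ explicit points of each interval, which proves the conjectured lower bound for all $r$ and $k$ (Theorem~\ref{thm:lower}).

Next, we find the asymptotic behavior of $\zeta_{r}(s)$, as $r\to\infty$, for complex~$s$. There are two regimes, according to whether $rs$ is bounded (Theorem~\ref{thm:limit}) or large (Theorem~\ref{thm:saddle}). Together they give the winding number, and the conjecture follows for all $k$ and all $r\geq r_{0}$, where $r_{0}$ is an absolute constant (Theorem~\ref{thm:main}). In particular, the asymptotic formula for the total number of zeros in $(0,1)$, which is conditional in~\cite[Thm.~5.7]{mt}, becomes unconditional (Corollary~\ref{cor:total}).

We do not compute $r_{0}$. Thus, for the finitely many pairs $k\leq r<r_{0}$, we prove only the lower bound. This gap and another open problem are discussed in the last section.

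\section{Asymptotic behavior and zeros of $\zeta_{r}$}

Throughout, $\Re s>0$ and
\[
 g_{r}:=(-1)^{r}\zeta_{r}(s),\qquad \rho:=\frac1s,\qquad \lambda:=rs.
\]
We assume that $\rho\notin\N$ and put
\begin{equation}
 w:=\pi\cot\pi\rho,\qquad \omega:=w-\ii\pi=\frac{-2\pi\ii}{1-e^{2\pi\ii\rho}},\qquad\mbox{so that}\quad \omega e^{2\pi\ii\rho}=\omega+2\pi\ii.
 \label{eq:omega}
\end{equation}
Powers and logarithms are principal unless stated otherwise, and $C$ denotes positive constants that may change from line to line.

If the first $N-1$ factors are split off in~\eqref{eq:gen}, then $\zeta(js)$ is replaced by the Hurwitz zeta value $\zeta(js,N)$ and the series converges for $|y|<N^{\Re s}$. Hence $G$ is entire in $y$ and analytic in~$s$. We work with the entire function
\begin{equation}
 H(\ell):=G(e^{s\ell})\exp(-\omega e^{\ell}),\qquad\mbox{for which}\quad H(\ell+2\pi\ii\rho)=H(\ell)\exp(-2\pi\ii e^{\ell}).
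 \label{eq:H}
\end{equation}
Cauchy's formula reads
\begin{equation}
 g_{r}=\frac{s}{2\pi\ii}\int_{\ell_{1}}^{\ell_{1}+2\pi\ii\rho}\exp(\omega e^{\ell}-\lambda\ell)H(\ell)\,\dd\ell,
 \label{eq:cauchy}
\end{equation}
where the point $\ell_{1}$ and the path are arbitrary.

\subsection{Two factorizations of the generating function}

The first factorization controls $H$ in the strip $S:=\{\ell : 0<\Im\ell<2\pi\Re\rho\}$. We use the notation
\[
 \xi:=\ell+\log2\pi,\qquad K_{s}(x):=\frac{s^{2}}{4\sinh^{2}(sx/2)},\qquad K_{0}(x):=\frac1{x^{2}},
\]
and
\[
 E_{s}(\ell):=\int_{\R}B(v)K_{s}(\ell-v)\,\dd v,\qquad B(v):=\int_{-\infty}^{v}\Big(\{e^{x}\}-\tfrac12\chi_{(-\log2\pi,\infty)}(x)\Big)\dd x,
\]
where $\{\cdot\}$ is the fractional part and $\chi$ is an indicator function. Stirling's formula gives $B(v)=O(e^{-|v|})$.

\begin{lem}\label{lem:H}
 Let $\Re\rho\geq1/2$. For $\ell\in S$, one has
 \begin{equation}
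  H(\ell)=\exp\Big(-\tfrac12\log(1-e^{s\xi})+E_{s}(\ell)\Big),
  \label{eq:H_fact}
 \end{equation}
 where the logarithm is the branch on $S$ that vanishes as $\Re\ell\to-\infty$. Moreover, with absolute constants,
 \begin{equation}
  |E_{s}(\ell)|\leq C\dist(\ell,\partial S)^{-2}\ \mbox{ on } S,\qquad |H(\ell)|\leq C|1-e^{s\xi}|^{-1/2}\ \mbox{ on }\overline{S}.
  \label{eq:H_bound}
 \end{equation}
 If $s\to0$ in a sector $|\arg s|\leq\theta<\pi/2$, then $s^{1/2}H(\ell)$ converges to a limit $H_{0}(\ell)$ whenever $\Im\ell\geq0$ and $\xi\neq0$. For $\Im\ell>0$, one has $H_{0}(\ell)=(-\xi)^{-1/2}e^{E_{0}(\ell)}$. Also, $H_{0}(\log\frac12)\neq0$.
\end{lem}

The exponent in~\eqref{eq:H_fact} will be denoted by $\log H(\ell)$.

\begin{proof}
 Suppose first that $s>1$ and put $a(v):=s/(1-e^{s(v-\ell)})=-\partial_{v}\log(1-e^{s(\ell-v)})$. Partial summation in~\eqref{eq:gen} and Euler's beta integral give
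 \[
  \log G(e^{s\ell})=\int_{\R}\lfloor e^{v}\rfloor a(v)\,\dd v\qquad\mbox{and}\qquad \int_{\R}e^{v}a(v)\,\dd v=\omega e^{\ell}.
 \]
 Thus $H=\exp(-\int_{\R}\{e^{v}\}a(v)\dd v)$. Since $\int_{-\log2\pi}^{\infty}a(v)\dd v=\log(1-e^{s\xi})$ and $a'(v)=K_{s}(\ell-v)$, an integration by parts yields~\eqref{eq:H_fact}. The identity extends analytically to the connected set of all $(s,\ell)$ with $\Re s>0$, $\rho\notin\N$, and $\ell\in S$.

 From $|\sinh x|\geq\frac2\pi\dist(x,\ii\pi\Z)$, we get $|K_{s}(x)|\leq C\dist(x,2\pi\ii\rho\Z)^{-2}$. This proves the first bound in~\eqref{eq:H_bound}. Combined with the maximum principle in $|x|\leq1$, it also shows that $K_{s}-K_{0}$ is bounded on $|\Im x|\leq1$, uniformly in~$s$. Hence $|E_{s}-E_{2}|\leq C$ for $0<|\Im\ell|\leq1$.

 For $s=2$, Euler's product for the sine and~\eqref{eq:H_fact} give
 \[
  e^{E_{2}(\ell)}=(1-4\pi^{2}z^{2})^{1/2}\,e^{\ii\pi z}\,\frac{\sin\pi z}{\pi z},\qquad z=e^{\ell},\quad 0<\Im\ell<\pi,
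 \]
 which is bounded. Thus $\Re E_{s}\leq C$ for $0<\Im\ell\leq1$. The same holds within distance~$1$ of the upper boundary of $S$, because $K_{s}$ has period $2\pi\ii\rho$ and $E_{2}(\bar\ell)=\overline{E_{2}(\ell)}$. The second bound in~\eqref{eq:H_bound} follows.

 Finally, let $s\to0$. By dominated convergence, $E_{s}\to E_{0}$ locally uniformly for $\Im\ell>0$, and $E_{s}-E_{2}$ converges also on the real line. The claims on $H_{0}$ follow, the last one from the formula for $e^{E_{2}}$.
\end{proof}

The second factorization concerns real $s$ and is the source of all positivity below. For $v\in\R$, put
\[
 \kappa_{s}(v):=\frac{s}{2\pi}\,\frac{\sin(\pi s/2)}{\cosh sv-\cos(\pi s/2)},\qquad \kappa_{0}(v):=\lim_{s\to0}\kappa_{s}(v)=\frac{1}{2v^{2}+\pi^{2}/2}.
\]
Note that $\int_{\R}\kappa_{0}(v)\dd v=1$ and $0<\kappa_{s}\leq C\kappa_{0}$ for $0<s<1$.

\begin{lem}\label{lem:phi}
 For $0<s<1$ and $t>0$, one has $H(\log t)=e^{\ii\pi t}\sin(\pi t)\,\varphi_{s}(t)$, where $\varphi_{s}>0$ and
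 \begin{equation}
  -\frac{\varphi_{s}'(t)}{\varphi_{s}(t)}=\frac{s}{2t}+\int_{\R}\frac{2\pi e^{v}\kappa_{s}(v)}{\exp(2\pi te^{v})-1}\,\dd v.
  \label{eq:logder}
 \end{equation}
 For each $\beta>-s/2$, there is a positive measure $\nu\neq0$ on $(0,\infty)$ such that
 \begin{equation}
  t^{-\beta}\varphi_{s}(t)=\int_{(0,\infty)}e^{-ut}\,\dd\nu(u).
  \label{eq:nu}
 \end{equation}
 The same statements hold for $s=0$ with $H_{0}$ in place of $H$.
\end{lem}

\begin{proof}
 Define $\varphi_{s}(t):=G(t^{s})e^{-wt}/\sin\pi t$. Let first $1<s<2$ and $0<t<1$, and put $f_{s}(u):=s/(1-(u/t)^{s})$. Then $t\partial_{t}\log G(t^{s})=\sum_{n\geq1}f_{s}(n)$. The residue of $f_{s}$ at $u=t$ does not depend on $s$. Hence $f:=f_{s}-f_{2}$ is holomorphic for $\Re u>0$, continuous up to the boundary, and $O(|u|^{-s})$ at infinity. The Abel--Plana formula \cite[Sec.~2.10(i)]{dlmf} states that
 \[
  \sum_{n=1}^{\infty}f(n)=\int_{0}^{\infty}f(u)\,\dd u-\frac{f(0)}2+\ii\int_{0}^{\infty}\frac{f(\ii a)-f(-\ii a)}{e^{2\pi a}-1}\,\dd a.
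 \]
 Here $\sum_{n\geq1}f_{2}(n)=\pi t\cot\pi t-1$ and $f(0)=s-2$. The first integral equals $wt$, because the principal value of $\int_{0}^{\infty}f_{s}(u)\dd u$ is $\pi t\cot(\pi/s)$. Further, $\ii(f(\ii a)-f(-\ii a))=-2\pi\kappa_{s}(\log(a/t))$. This gives~\eqref{eq:logder}.

 Both sides of~\eqref{eq:logder} are meromorphic in $s$ near the interval $(0,2)$ and meromorphic in $t$ near $(0,\infty)$. So~\eqref{eq:logder} holds for $0<s<1$ and all $t>0$. As its right-hand side is regular and $\varphi_{s}(t)\sim1/(\pi t)$ for $t\to0$, the function $\varphi_{s}$ is positive.

 By~\eqref{eq:logder}, the negative logarithmic derivative of $t^{-\beta}\varphi_{s}(t)$ is completely monotone and at least $(\beta+s/2)/t$. Hence $t^{-\beta}\varphi_{s}(t)$ is completely monotone and vanishes at infinity, and~\eqref{eq:nu} is Bernstein's theorem; see~\cite[Chps.~1 and~5]{ssv}.

 As $s\to0+$, the right-hand side of~\eqref{eq:logder} converges locally uniformly, and $s^{1/2}\varphi_{s}(1/2)$ has a non-zero limit by Lemma~\ref{lem:H}. Therefore $\varphi_{0}:=\lim s^{1/2}\varphi_{s}$ exists, is positive, and satisfies~\eqref{eq:logder} with $s=0$. The rest of the argument is unchanged.
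\end{proof}

\subsection{An integral representation and localization of zeros}

We now collapse the contour in~\eqref{eq:cauchy} onto the boundary of $S$.

\begin{thm}\label{thm:repre}
 Let $\Re\rho\geq1/2$, $m\in\N_{0}$, and $m-\frac12\Re s<\Re\lambda<m+1$. Then
 \begin{equation}
  g_{r}=\frac{s}{m!}\int_{0}^{\infty}H(\log t)\,t^{m-\lambda}\int_{0}^{1}(\omega+2\pi\ii\tau)^{m}e^{-2\pi\ii\tau t}\,\dd\tau\,\dd t.
  \label{eq:repre}
 \end{equation}
\end{thm}

\begin{rem}
 The inner integral is $O(1/(1+t))$, as an integration by parts shows. By~\eqref{eq:H_bound}, the outer integral therefore converges absolutely.
\end{rem}

\begin{proof}
 Put $T(x):=\sum_{j=0}^{m}x^{j}/j!$. In~\eqref{eq:cauchy}, integrate along the segment from $-N$ to $-N+2\pi\ii\rho$. On it, $|e^{-\lambda\ell}|=e^{N\Re\lambda}$ and $H$ stays bounded as $N\to\infty$. Replacing $\exp(\omega e^{\ell})$ by $T(\omega e^{\ell})$ thus causes an error $O(e^{-N(m+1-\Re\lambda)})$, which tends to zero.

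 After this replacement, the integral over the segment from $N'$ to $N'+2\pi\ii\rho$ is $O(e^{N'(m-\Re\lambda-\Re s/2)})$ by~\eqref{eq:H_bound}, which tends to zero as $N'\to\infty$. By Cauchy's theorem, only the two boundary lines of $S$ remain. Using~\eqref{eq:omega} and~\eqref{eq:H} on the upper one, we get
 \[
  g_{r}=\frac{s}{2\pi\ii}\int_{0}^{\infty}\left[T(\omega t)-T((\omega+2\pi\ii)t)e^{-2\pi\ii t}\right]H(\log t)\,t^{-\lambda-1}\dd t.
 \]
 It remains to integrate over $\tau\in[0,1]$ the identity
 \[
  -\frac{\partial}{\partial\tau}\left[T((\omega+2\pi\ii\tau)t)e^{-2\pi\ii\tau t}\right]=\frac{2\pi\ii\,t^{m+1}}{m!}(\omega+2\pi\ii\tau)^{m}e^{-2\pi\ii\tau t}.\qedhere
 \]
\end{proof}

The sign of~\eqref{eq:repre} can be determined whenever $(m+1)\rho$ is a half-integer. This gives the lower bound in the conjecture for every depth.

\begin{thm}\label{thm:lower}
 Let $2\leq k\leq r$ and $J:=\lfloor r/k\rfloor$. For $0\leq j\leq J$, put
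 \[
  M_{j}:=\left\lfloor\frac{r-j}{k-1}\right\rfloor+1\qquad\mbox{and}\qquad \sigma_{j}:=\left(k-1+\frac{2j+1}{2M_{j}}\right)^{-1}.
 \]
 Then $1/k<\sigma_{J}<\dots<\sigma_{0}<1/(k-1)$ and
 \[
  (-1)^{r+j}\zeta_{r}(\sigma_{j})>0.
 \]
 Consequently, $\zeta_{r}$ has a zero in each interval $(\sigma_{j},\sigma_{j-1})$, $1\leq j\leq J$.
\end{thm}

\begin{proof}
 Since $j\leq r/k$, we have $(r-j)/(k-1)\geq j$ and so $M_{j}\geq j+1$. Also, $M_{j}$ is non-increasing in $j$. The ordering of the points follows.

 Fix $j$ and take $s=\sigma_{j}$, $M=M_{j}$, and $m=M-1$. Then
 \begin{equation}
  M\rho=r+d+\tfrac12,\qquad\mbox{where}\quad d:=M(k-1)-r+j\in\{1,\dots,k-1\}.
  \label{eq:d}
 \end{equation}
 As $d<\rho$, we get $m\rho-\frac12<r<(m+1)\rho$. This means that $\beta:=\lambda-m$ lies in $(-s/2,1)$, so Theorem~\ref{thm:repre} and Lemma~\ref{lem:phi} apply. Insert~\eqref{eq:nu} into~\eqref{eq:repre} and write $p=\ii\pi(2\tau-1)$. By Fubini's theorem and the formula
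 \begin{equation}
  \int_{0}^{\infty}e^{-(u+p)t}\sin(\pi t)\,\dd t=\frac{\pi}{(u+p)^{2}+\pi^{2}},
  \label{eq:laplace}
 \end{equation}
 we obtain
 \[
  g_{r}=\frac{s}{m!}\int_{(0,\infty)}I(u)\,\dd\nu(u),\qquad I(u):=\frac1{2\ii}\int_{-\ii\pi}^{\ii\pi}\frac{(w+p)^{m}}{(u+p)^{2}+\pi^{2}}\,\dd p.
 \]
 For $u>0$, the poles $-u\pm\ii\pi$ lie outside the triangle with vertices $\pm\ii\pi$ and $-w$. We may therefore integrate along the broken line through $-w$. (The same device leads to Stieltjes' integral for the Legendre polynomials, cf.~\cite{szego}.) The two halves of the line are complex conjugate, and so
 \[
  I(u)=\Im\left[(w+\ii\pi)^{M}\int_{0}^{1}\frac{\tau^{m}\,\dd\tau}{(u-w+\tau w+\ii\pi\tau)^{2}+\pi^{2}}\right].
 \]
 The denominator has the real part $(u-w+\tau w)^{2}+\pi^{2}(1-\tau^{2})>0$. Hence the last integral has a positive real part.

 On the other hand, $w+\ii\pi=\pi e^{\ii\phi}/\sin\phi$ with $\phi=\pi(\rho-k+1)\in(0,\pi)$, and $M\phi=\pi(j+\frac12)$. Thus $(w+\ii\pi)^{M}$ is a positive multiple of $(-1)^{j}\ii$. We conclude that $(-1)^{j}I(u)>0$ for every $u>0$, and so $(-1)^{j}g_{r}>0$.
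\end{proof}

\begin{example}
 For $k=2$, the points are $\sigma_{j}=2(r+1-j)/(2r+3)$. For instance, $\zeta_{2}(s)=(\zeta(s)^{2}-\zeta(2s))/2$ has a zero in $(4/7,6/7)$, and $\zeta_{4}$ has a zero in each of the intervals $(6/11,8/11)$ and $(8/11,10/11)$.
\end{example}

\subsection{The asymptotic behavior for bounded $rs$}

When $\Im s\leq0$, we put $V:=2\pi\Im\rho\geq0$ and use the following path in~\eqref{eq:cauchy}. For $x\in\R$, let $\mathcal{C}_{x}$ run along the real line from $x+V$ to $x$ and then vertically to $x+2\pi\ii\Re\rho$. By~\eqref{eq:omega},
\begin{equation}
 \Re\omega=\Re(\omega e^{2\pi\ii\rho})\leq|\omega|e^{-V}.
 \label{eq:re_omega}
\end{equation}
We write $\omega_{0}:=-2\pi\ii$ for the limit of $\omega$ as $V\to\infty$.

\begin{thm}\label{thm:limit}
 Let $s=\lambda/r$ and $r\to\infty$. Then $s^{-1/2}g_{r}$ converges to an analytic function $\psi(\lambda)$, locally uniformly in
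 \[
  \{\Re\lambda>0,\ \Im\lambda<0\}\cup\{0<\Re\lambda<1\}.
 \]
 The function $\psi$ continues analytically across $(0,\infty)\setminus\N$, and
 \[
  q(\lambda):=\Gamma(\lambda+1)\,\omega_{0}^{-\lambda}\,\psi(\lambda)
 \]
 has the following properties.
 \begin{enumerate}
  \item[(a)] If $\lambda\in(0,\infty)\setminus\N$, then $q(\lambda)\neq0$ and $-\pi/2<\Arg q(\lambda)<\pi$.
  \item[(b)] If $m\in\N$ and $\lambda\to m$ with $\arg(\lambda-m)\in[-\pi,0]$, then $2\sqrt{\pi}\,q(\lambda)\sim(\lambda-m)^{-1/2}$.
  \item[(c)] If $m\to\infty$ through integers, then $\Arg q(m+\frac12-\ii b)\to\pi/2$, uniformly for $b$ in compact subsets of $[0,\infty)$.
 \end{enumerate}
\end{thm}

\begin{proof}
 Let $\lambda$ stay in a compact subset of the right half-plane. By~\eqref{eq:H_bound}, we have $|s^{1/2}H(\ell)|\leq C(1+|\xi|^{-1/2})$ for real~$\ell$. If $\Im\lambda\leq0$, then also $|s^{1/2}H|\leq C$ on $\mathcal{C}_{0}$, since $\Re(s\xi)\geq\Re s\,\log2\pi$ there.

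 If $\Im\lambda<0$, then $\omega\to\omega_{0}$, and $\exp(\omega e^{\ell})$ is bounded on $\mathcal{C}_{0}$ by~\eqref{eq:re_omega}. Dominated convergence in~\eqref{eq:cauchy} gives the limit
 \begin{equation}
  \psi(\lambda)=\frac1{2\pi\ii}\left(\int_{0}^{\ii\infty}-\int_{0}^{\infty}\right)\exp(\omega_{0}e^{\ell}-\lambda\ell)H_{0}(\ell)\,\dd\ell.
  \label{eq:psi1}
 \end{equation}
 If, moreover, $\beta:=\lambda-m$ satisfies $0<\Re\beta<1$, then dominated convergence in~\eqref{eq:repre} gives
 \begin{equation}
  \psi(\lambda)=\frac{\omega_{0}^{m}}{m!}\int_{0}^{\infty}e^{\ii\pi t}\sin(\pi t)\,\varphi_{0}(t)\,t^{-\beta}A_{m}(t)\,\dd t,
  \label{eq:psi2}
 \end{equation}
 where $A_{m}(t):=\int_{0}^{1}(1-\tau)^{m}e^{-2\pi\ii\tau t}\dd\tau$. For $m=0$, formula~\eqref{eq:repre} does not involve $\omega$ and the condition $\Im\lambda<0$ is not needed; the points with $\rho\in\N$ are then regular points of $g_{r}$. All bounds are locally uniform, so the convergence is locally uniform by Vitali's theorem. Formula~\eqref{eq:psi2} also provides the continuation of~$\psi$.

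 (a) For $\beta\in(0,1)$, equations \eqref{eq:nu}, \eqref{eq:laplace}, and~\eqref{eq:psi2} yield
 \[
  m!\,\omega_{0}^{-m}\psi(\lambda)=\int_{(0,\infty)}\int_{0}^{1}\frac{\pi(1-\tau)^{m}\,\dd\tau}{(u+\ii\pi(2\tau-1))^{2}+\pi^{2}}\,\dd\nu(u).
 \]
 Again the denominator has a positive real part. Hence $|\Arg q(\lambda)-\pi\beta/2|<\pi/2$.

 (b) As $\ell\to\ii\infty$, we have $E_{0}(\ell)=O(|\ell|^{-2})$ and hence $H_{0}(\ell)=(-\ell)^{-1/2}+O(|\ell|^{-3/2})$. Insert this into the first integral in~\eqref{eq:psi1} and expand $\exp(\omega_{0}e^{\ell})$ in the main term. We find that
 \[
  \psi(\lambda)-\frac{1}{2\sqrt{\pi}}\sum_{j=0}^{\infty}\frac{\omega_{0}^{j}}{j!}(\lambda-j)^{-1/2}
 \]
 is bounded for $\Re\lambda\geq1/2$ and $\Im\lambda<0$ with $\lambda$ bounded. This implies (b).

 (c) By~\eqref{eq:logder}, the function $-t\varphi_{0}'/\varphi_{0}$ has values in $(0,1)$ and tends to zero as $t\to\infty$. Choose $t_{0}$ such that it is at most $1/4$ for $t\geq t_{0}$. Then $\sin(\pi t)\varphi_{0}(t)$ is bounded on $(0,t_{0})$, one has $1/\varphi_{0}(m)=O(m^{1/4})$, and
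 \[
  \frac{\varphi_{0}(mx)}{\varphi_{0}(m)}\to1,\qquad \frac{\varphi_{0}(mx)}{\varphi_{0}(m)}\leq\max(1,x^{-1/4})\quad\mbox{for } mx\geq t_{0},\ m\geq t_{0}.
 \]
 Further, $mA_{m}(mx)\to1/(1+2\pi\ii x)$ and $|mA_{m}(mx)|\leq\min(1,1/x)$.

 Take $\beta=\frac12-\ii b$ in~\eqref{eq:psi2}. The part of the integral with $t<t_{0}$ is $O(1/m)=o(m^{-1/2}\varphi_{0}(m))$. In the remaining part, substitute $t=mx$ and write $e^{\ii\pi t}\sin\pi t=\frac\ii2(1-e^{2\pi\ii t})$. By dominated convergence and the Riemann--Lebesgue lemma, the integral equals
 \[
  m^{-\beta}\varphi_{0}(m)\left[\frac\ii2\int_{0}^{\infty}\frac{x^{-\beta}\,\dd x}{1+2\pi\ii x}+o(1)\right]=m^{-\beta}\varphi_{0}(m)\left[\frac{\ii\pi(2\pi\ii)^{\beta-1}}{2\sin\pi\beta}+o(1)\right],
 \]
 uniformly for bounded $b$. Since $\Gamma(m+\beta+1)\sim m!\,m^{\beta}$, we arrive at
 \[
  q(m+\tfrac12-\ii b)=\varphi_{0}(m)\left[\frac{\ii e^{\pi b}}{4\cosh\pi b}+o(1)\right].\qedhere
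 \]
\end{proof}

\subsection{The asymptotic behavior for large $rs$}

For large $|\lambda|$, the integral~\eqref{eq:cauchy} is governed by the saddle point
\[
 \ell_{0}:=\log\lambda-\log\omega.
\]
The estimate has to be uniform in $\rho$, which may be bounded or as large as a constant multiple of~$r$.

\begin{thm}\label{thm:saddle}
 Let $\lambda=a-\ii b$ with $0\leq b\leq a/2$, and suppose that either
 \[
  \mbox{\rm(A)}\quad \Re\rho\geq\tfrac12,\ \ \Im\rho\geq\tfrac14,\ \ b\geq1,\qquad\mbox{or}\qquad\mbox{\rm(B)}\quad\Re\rho=\tfrac12.
 \]
 If $|\lambda|$ exceeds an absolute constant, then $\ell_{0}\in S$ and
 \begin{equation}
  g_{r}=\frac{s\,\omega^{\lambda}}{\Gamma(\lambda+1)}\,H(\ell_{0})\,(1+\varepsilon).
  \label{eq:saddle}
 \end{equation}
 Here $|\varepsilon|\leq C(|\lambda|^{-1/2}+e^{-b})$ in case {\rm(A)} and $|\varepsilon|\leq C|\lambda|^{-1/2}$ in case {\rm(B)}, with an absolute constant~$C$.
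\end{thm}

\begin{proof}
 In case (A), $|e^{2\pi\ii\rho}|\leq e^{-\pi/2}<0.21$. In case (B), $e^{2\pi\ii\rho}\in[-1,0)$. In both cases, \eqref{eq:omega} gives $\pi\leq|\omega|\leq8$ and $|\arg\omega+\pi/2|<0.22$. As $-0.47<\arg\lambda\leq0$, it follows that
 \begin{equation}
  0.8<\Im\ell_{0}<1.8.
  \label{eq:im_l0}
 \end{equation}
 The height of $S$ is at least $\pi$. Hence $\ell_{0}\in S$ and $|E_{s}(\ell_{0})|\leq C$.

 We first compare the values of $H$ with $H(\ell_{0})$. Put $\xi_{0}:=\ell_{0}+\log2\pi$ and $L:=\Re\xi_{0}$; we may assume $L\geq2$. Let $\ell\in\overline{S}$ with $\Re\ell\geq\Re\ell_{0}-1$. Since $\Im s\leq0$, we have $|1-e^{s\xi}|\geq e^{(L-1)\Re s}-1$. On the other hand, $|s|\leq2$, $|s\xi_{0}|\leq CL\Re s$, and $0\leq\Re(s\xi_{0})\leq L\Re s+C$. Therefore
 \[
  |1-e^{s\xi_{0}}|\leq C\min(1,L\Re s)\,e^{L\Re s}\leq C\left(e^{(L-1)\Re s}-1\right).
 \]
 Lemma~\ref{lem:H} now gives $|H(\ell)|\leq C|H(\ell_{0})|$. By Cauchy's estimate, we also get
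 \begin{equation}
  H(\ell)=H(\ell_{0})\left(1+O(|\ell-\ell_{0}|)\right)\qquad\mbox{for }|\ell-\ell_{0}|\leq\tfrac12.
  \label{eq:H_local}
 \end{equation}

 Use the path $\mathcal{C}_{\Re\ell_{0}}$ in~\eqref{eq:cauchy}. For $\ell=\ell_{0}+x$, the exponent is $\lambda-\lambda\ell_{0}+h(x)$, where $h(x):=\lambda(e^{x}-1-x)$. On the vertical part, $x=\ii\vartheta$ and
 \[
  \Re h(\ii\vartheta)=-a(1-\cos\vartheta)-b(\vartheta-\sin\vartheta).
 \]
 For $|\vartheta|\leq\pi$, we have $|\vartheta-\sin\vartheta|\leq\frac\pi2(1-\cos\vartheta)$, and thus $\Re h(\ii\vartheta)\leq-\frac a5(1-\cos\vartheta)$. By Laplace's method and~\eqref{eq:H_local}, the portion of the vertical part with $\vartheta\leq\pi$ contributes
 \[
  \ii\,H(\ell_{0})\sqrt{2\pi/\lambda}\,\big(1+O(|\lambda|^{-1/2})\big)
 \]
 to $\int e^{h}H\,\dd\ell$. Values $\vartheta>\pi$ occur only in case (A). For $|\vartheta-2\pi j|\leq\pi$ with $j\in\N$, we have $\vartheta-\sin\vartheta\geq j$. So these values contribute $O(|H(\ell_{0})|a^{-1/2}e^{-b})$.

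 On the horizontal part, $x=x_{0}+v$, where $x_{0}=-\ii\Im\ell_{0}$ and $0\leq v\leq V$. There
 \[
  \Re h(x)=\Re h(x_{0})+|\lambda/\omega|\,\Re\omega\,(e^{v}-1)-av,
 \]
 and $\Re h(x_{0})\leq-a/20$ by~\eqref{eq:im_l0}. In case (B), $\Re\omega=0$. In case (A), $V\geq\pi/2$, and by~\eqref{eq:re_omega} and convexity the middle term is at most
 \[
  |\lambda|e^{-V}(e^{v}-1)\leq|\lambda|v/V\leq\tfrac34av.
 \]
 So the horizontal part contributes $O(|H(\ell_{0})|e^{-a/20})$. Finally, Stirling's formula gives $e^{\lambda-\lambda\ell_{0}}/\sqrt{2\pi\lambda}=\omega^{\lambda}(1+O(1/|\lambda|))/\Gamma(\lambda+1)$, and~\eqref{eq:saddle} follows.
\end{proof}

\subsection{The exact number of zeros}

We count the zeros in all the intervals at once. Theorem~\ref{thm:lower} then distributes them among the intervals.

\begin{thm}\label{thm:main}
 There is an absolute constant $r_{0}$ such that, for all $r\geq r_{0}$ and $2\leq k\leq r$, the function $\zeta_{r}$ has exactly $\lfloor r/k\rfloor$ zeros in $(1/k,1/(k-1))$. These zeros are simple, and each interval $(\sigma_{j},\sigma_{j-1})$ from Theorem~\ref{thm:lower} contains one of them.
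\end{thm}

\begin{proof}
 We regard $g_{r}$ as a function of $\lambda$ and choose the constants in the following order.

 By Theorem~\ref{thm:saddle}, there are $b_{0}\geq1$ and $\Lambda_{0}$ such that~\eqref{eq:saddle} holds with $|\varepsilon|<1/2$ for $|\lambda|\geq\Lambda_{0}$, provided that $b\geq b_{0}$ in case (A).

 Next, take $\Lambda\in\N+\frac12$ with $\Lambda\geq\max(\Lambda_{0},2b_{0})$ and put $\lambda_{1}:=\Lambda-\ii b_{0}$. By Theorem~\ref{thm:limit}(c), we can take $\Lambda$ so large that $\Im q>0$ on the segment $[\Lambda,\lambda_{1}]$. Since $E_{0}(\ell)\to0$ as $\Re\ell\to\infty$ in the range~\eqref{eq:im_l0}, we can also arrange that $|E_{0}(\log(\lambda_{1}/\omega_{0}))|<\pi/6$.

 Finally, by parts (a) and (b) of Theorem~\ref{thm:limit} and by compactness, there is $\delta\in(0,1)$ such that $q(\lambda)\notin(-\infty,0]$ whenever $\frac12\leq\Re\lambda\leq\Lambda$, $-\delta\leq\Im\lambda\leq0$, and $\lambda\notin\N$.

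 Let $\gamma_{1}$ be the broken line with the vertices $\frac12$, $\frac12-\ii\delta$, $\Lambda-\ii\delta$, $\lambda_{1}$. Let $\gamma_{2}$ run vertically from $\lambda_{1}$ to $\Lambda-\ii\Lambda/2$, then outwards along the ray $b=a/2$ until $\rho=\frac12+\frac\ii4$, and then along the curve $\Re\rho=\frac12$ to the point $\lambda=2r$. For large $r$, formula~\eqref{eq:saddle} holds with $|\varepsilon|<1/2$ along the whole of~$\gamma_{2}$. We follow the continuous argument of $g_{r}$ along $\gamma_{1}$ and $\gamma_{2}$.

 On $\gamma_{1}$, the functions $q_{r}:=\Gamma(\lambda+1)\omega_{0}^{-\lambda}s^{-1/2}g_{r}$ converge uniformly to $q$. For large $r$, they therefore avoid $(-\infty,0]$, and
 \begin{equation}
  \arg g_{r}=\Arg q_{r}+\Im\left[\tfrac12\log s+\lambda\log\omega_{0}-\log\Gamma(\lambda+1)\right]
  \label{eq:arg1}
 \end{equation}
 is a continuous branch. Here $\log\Gamma$ is the analytic branch that is real on $(0,\infty)$. Since $\zeta<0$ on $(0,1)$, equation~\eqref{eq:gen} shows that $g_{r}>0$ for $0<\lambda<1$. Hence $\Arg q_{r}(\frac12)=\pi/4$, and~\eqref{eq:arg1} vanishes at the initial point.

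 On $\gamma_{2}$, a continuous branch is given by
 \begin{equation}
  \arg g_{r}=\Im\left[\log s+\lambda\log\omega-\log\Gamma(\lambda+1)+\log H(\ell_{0})+\log(1+\varepsilon)\right].
  \label{eq:arg2}
 \end{equation}
 We claim that the two branches agree at $\lambda_{1}$. There $q_{r}=e^{X}$, where
 \[
  X=\lambda_{1}(\log\omega-\log\omega_{0})+\left[\tfrac12\log s+\log H(\ell_{0})\right]+\log(1+\varepsilon).
 \]
 As $r\to\infty$, the first term tends to zero. The bracket tends to $-\frac12\log(-\xi)+E_{0}(\ell)$ with $\ell=\log(\lambda_{1}/\omega_{0})$, whose imaginary part lies in $(-\pi/6,2\pi/3)$. Also, $|\Arg(1+\varepsilon)|<\pi/6$. Thus $|\Im X|<\pi$ for large $r$. This means that $\Im X=\Arg q_{r}$, which is the claim.

 At the end point, $s=2$, $\omega=-\ii\pi$, and $\Im\ell_{0}=\pi/2$. Then $\log H(\ell_{0})$ is real by~\eqref{eq:H_fact}, and~\eqref{eq:arg2} equals $-\pi r+\Arg(1+\varepsilon)$. As $g_{r}$ is real at this point, the value is exactly $-\pi r$.

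 The path $\gamma_{1}\cup\gamma_{2}$ and its mirror image form a positively oriented Jordan curve, which encloses the interval $(\frac12,2r)$ and hence all the poles $\lambda=r/k$. By symmetry, $g_{r}$ has winding number $-r$ along this curve. By the argument principle, the number of enclosed zeros, counted with multiplicity, is at most
 \[
  \sum_{k=1}^{r}\left\lfloor\frac rk\right\rfloor-r=\sum_{k=2}^{r}\left\lfloor\frac rk\right\rfloor.
 \]
 Theorem~\ref{thm:lower} exhibits this many distinct enclosed zeros. So they are simple, and there are no others.
\end{proof}

\begin{cor}\label{cor:total}
 For $r\geq r_{0}$, the zeros $s_{1}>s_{2}>\dots$ of $\zeta_{r}$ in $(1/k,1/(k-1))$ satisfy
 \[
  s_{j}=\frac{1}{k-1}\left(1-\frac jr\right)+O\left(\frac1{kr}\right),
 \]
 uniformly in $j$ and $k$. The total number of zeros of $\zeta_{r}$ in $(0,1)$ is
 \[
  \sum_{k=2}^{r}\left\lfloor\frac rk\right\rfloor=r\log r-2(1-\gamma)r+O(\sqrt r),
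 \]
 where $\gamma$ is Euler's constant.
\end{cor}

\begin{proof}
 By~\eqref{eq:d}, we have $(k-1)\sigma_{j}=1-(2j+1)/(2r+2d+1)$. As $d<k$ and $j\leq r/k$, this equals $1-j/r+O(1/r)$, which gives the first formula. There are no zeros in $(0,1/r)$, where $g_{r}>0$. Nor is any point $1/k$ a zero, by the count in the proof of Theorem~\ref{thm:main}. The second formula now follows from Dirichlet's estimate for the sum of the divisor function, as in~\cite[Thm.~5.7]{mt}.
\end{proof}

\section{Final remarks and open problems}

\subsection{A remark on the non-real zeros}

The proof of Theorem~\ref{thm:main} shows that, for $r\geq r_{0}$, all zeros of $\zeta_{r}$ inside the contour are real. In particular, there is an absolute constant $\Lambda$ such that $\zeta_{r}$ has no non-real zeros in the region
\[
 \Lambda/r\leq\Re s\leq1,\qquad |\Im s|\leq\tfrac12\Re s.
\]

\subsection{Open problem: The small depths}

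For $r<r_{0}$, we have not excluded that $\zeta_{r}$ has more zeros than Theorem~\ref{thm:lower} provides. One way to close this gap is to make Theorems~\ref{thm:limit} and~\ref{thm:saddle} explicit and to check the remaining depths by a rigorous computation. It would be more satisfactory to deduce directly from~\eqref{eq:repre} that $\zeta_{r}$ changes sign only once in each interval $(\sigma_{j},\sigma_{j-1})$.

\subsection{Open problem: A Hurwitz parameter}

One may replace the integers $n$ in~\eqref{eq:gen} by $n+\alpha$, where $\alpha>-1$. The bound on the orders of the poles is unchanged, but the proof of Lemma~\ref{lem:phi} does not carry over as it stands. For which $\alpha$ does the count $\lfloor r/k\rfloor$ persist?

\end{document}
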